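\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dra}{\dashrightarrow}

\title[Linear Height Gaps for Endomorphisms]{Linear Height Gaps for Endomorphisms and the Growth of Zariski Dense Orbits}
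\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weil height, height gap, $p$-adic interpolation, Schneider's method}
\subjclass[2020]{11G50, 37P55, 11J61}

\begin{document}

\begin{abstract}
Let $\Phi$ be an endomorphism of a quasi-projective variety $X$ over $\overline{\mathbb Q}$ and let $f$ be a rational function on $X$. By a theorem of Bell, Hu, and Satriano, the height of $f(\Phi^n(x))$ is either bounded or infinitely often at least a constant times $\log n$. We prove that there is a second gap, between $\log n$ and $n$. If $f$ is a morphism, or $X$ is projective, or $\Phi$ is unramified, then either the sequence is given by rational functions of $n$ on arithmetic progressions, or its height grows at least linearly. This is optimal, and it persists on every set of positive density when $X$ is irreducible and the orbit is dense. For unramified maps, we prove the $\liminf$ Height Gap Conjecture away from a set with $(\log N)^{O(1)}$ elements up to $N$. We also bound, optimally up to a logarithmic factor, the number of iterates of small height in a dense orbit of an arbitrary endomorphism.
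\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bell, Ghioca, and Satriano \cite{BGS} asked how slowly the heights of a sequence $f(\Phi^n(x))$ can grow, where $\Phi$ is a self-map of a variety over $\Qbar$ and $f$ is a rational function. They showed for endomorphisms that no growth is possible between boundedness and $\log n$, and Bell, Hu, and Satriano \cite{BHS} extended this to all rational self-maps. The sequence $n$ shows that $\log n$ cannot be improved in general. The aim of this paper is to show, for endomorphisms, that rational functions of $n$ are the only obstruction, and that the next order of growth is that of the sequence $2^n$.

All varieties, maps, and points are defined over $\Qbar$. We write $\NN$ for the non-negative integers, $[1,N]$ for $\{1,\dots,N\}$, and $h$ for the absolute logarithmic Weil height. Density means upper asymptotic density. Given a self-map $\Phi$ of $X$ and a rational function $f\colon X\dra\PP^1$, let $X_{\Phi,f}(\Qbar)$ be the set of points along whose orbits $\Phi$ and $f$ are defined. For such a point $x$ we put
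\[
x_n=\Phi^n(x)\qquad\text{and}\qquad a_n=f(x_n).
\]

The main open problem in the subject is the following conjecture, which implies the Dynamical Mordell--Lang Conjecture.

\begin{conjecture}[{$\liminf$ Height Gap Conjecture \cite[Conjecture 1.6]{BGS}}]\label{conj}
Let $\Phi$ be a rational self-map of an irreducible quasi-projective variety $X$, and let $f$ be non-constant. If $x\in X_{\Phi,f}(\Qbar)$ has Zariski dense orbit, then $\liminf h(a_n)/\log n>0$.
\end{conjecture}

In \cite{BHS} this is proved away from a set of density zero. For polynomial maps $\Phi\colon\bA^d\to\bA^d$ and $f\colon\bA^d\to\bA^1$, a stronger $\limsup$ bound is due to Dimitrov \cite{Dim}: either $a_n$ is eventually polynomial on arithmetic progressions, or $h(a_n)\ge n^{1/d-o(1)}$ infinitely often. Logarithmic gaps for $D$-finite series are proved in \cite{BNZ,BNZ2}, and general upper bounds for heights along orbits in \cite{HS}.

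\begin{definition}
A sequence $(a_n)$ in $\PP^1(\Qbar)$ is \emph{quasi-rational} if there are $q\ge1$ and $R_0,\dots,R_{q-1}\in\Qbar(s)\cup\{\infty\}$ such that $a_n=R_i(n)$ for all large $n\equiv i\pmod q$.
\end{definition}

Quasi-rational sequences have height $O(\log n)$. Our first main result gives the exact size of the gap above them.

\begin{theorem}[Linear Height Gaps]\label{thm:linear}
Let $\Phi$ be an endomorphism of a quasi-projective variety $X$, let $f\colon X\dra\PP^1$ be a rational function, and let $x\in X_{\Phi,f}(\Qbar)$. Assume at least one of the following:
\begin{enumerate}[\rm(a)]
\item $f$ is a morphism;
\item $X$ is projective;
\item $\Phi$ is unramified (for example, \'etale).
\end{enumerate}
Then either $(a_n)$ is quasi-rational, or
\[
\liminf_{N\to\infty}\ \frac1N\max_{n\le N}h(a_n)>0.
\]
\end{theorem}

The example $a_n=2^n$ shows that this is optimal. Case (a) replaces Dimitrov's exponent $1/d$ by $1$. We deduce Theorem \ref{thm:linear} from a statement about almost all $n$.

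\begin{theorem}[Weak Linear $\liminf$ Height Gaps]\label{thm:weak}
In the setting of Theorem \ref{thm:linear}, suppose that $X$ is irreducible, the orbit of $x$ is Zariski dense, and $(a_n)$ is not quasi-rational. Then for every $\delta>0$ there is an $\epsilon>0$ such that, for all large $N$,
\[
\#\{n\in[1,N]: h(a_n)\le\epsilon N\}\le\delta N.
\]
In particular, for every function $\psi(n)=o(n)$, we have $h(a_n)>\psi(n)$ away from a set of density zero.
\end{theorem}

For unramified maps, a class that contains all automorphisms, we obtain a much stronger bound on the exceptional set.

\begin{theorem}[$\liminf$ Height Gaps for unramified maps]\label{thm:etale}
In the setting of Theorem \ref{thm:weak}, suppose that $\Phi$ is unramified. Then there are constants $C,\kappa>0$ such that, for all $N\ge3$ and $H\ge1$,
\[
\#\{n\in[1,N]: h(a_n)\le H\}\le CH(\log N)^\kappa .
\]
\end{theorem}

Conjecture \ref{conj} is clear for quasi-rational sequences, since density of the orbit forces each $R_i$ to be non-constant. Taking $H=\log N$, we conclude that \emph{for unramified endomorphisms, Conjecture \ref{conj} holds away from a set with $(\log N)^{O(1)}$ elements up to $N$.}

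For the heights of the points $x_n$ themselves, no hypothesis on the endomorphism is needed. The Kawaguchi--Silverman Conjecture \cite{KS} predicts the exponential growth rate of these heights along a dense orbit. The next result is an unconditional lower bound for their growth.

\begin{theorem}[Growth of Zariski dense orbits]\label{thm:orbit}
Let $X\subseteq\PP^m$ be an irreducible quasi-projective variety of dimension at least $2$, let $\Phi$ be an endomorphism of $X$, and let $x$ have Zariski dense orbit. Then there are constants $C,\kappa>0$ such that, for all $N\ge H\ge1$,
\[
\#\{n\in[1,N]: h(x_n)\le H\}\le CH\bigl(\log(6N/H)\bigr)^\kappa .
\]
\end{theorem}

Translations on tori show that Theorems \ref{thm:etale} and \ref{thm:orbit} are optimal up to the logarithmic factors.

Lastly, for polynomial maps over $\ZZ$, the constant in the linear gap can be taken to depend only on the dimension. This is a non-linear analogue of the lower bounds for the house of an algebraic integer in terms of its degree, and it has an elementary proof.

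\begin{theorem}[Uniform Height Gaps for polynomial maps]\label{thm:uniform}
Let $\Phi\colon\bA^d\to\bA^d$ and $f\colon\bA^d\to\bA^1$ be polynomial maps with integer coefficients, and let $x\in\ZZ^d$. Then either $a_n$ is eventually polynomial on each residue class modulo some $q$, or
\[
\limsup_{n\to\infty}\frac{h(a_n)}n\ge\frac{\log(3/2)}{4^{d+1}}.
\]
\end{theorem}

We do not prove Conjecture \ref{conj} in full, and we do not prove the linear gap for rational self-maps with indeterminacy. Example \ref{ex:binom} shows where the method stops.

Our starting point is $p$-adic interpolation of orbits, due to Bell--Ghioca--Tucker \cite{BGT10} and Poonen \cite{Poonen} for \'etale maps; approximate forms for ramified maps appear in \cite{BGKT,Huang}. If many terms have small height, then Schneider's method with binomial polynomials (see \cite{Wal}, and \cite{BP,PZ} for related uses of auxiliary polynomials) approximates the interpolating function by an algebraic function of $n$. The main point is that the approximation is good enough to force this algebraic function to satisfy the difference equation of the orbit \emph{exactly}. It is therefore rational, and it must then agree with the orbit. This argument takes the place of a zero estimate.

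\section{Dense orbits and $p$-adic interpolation}

\subsection{Preliminary results on dense orbits}

A \emph{dense system} $(X,\Phi,x)$ consists of an irreducible quasi-projective variety of positive dimension, an endomorphism, and a point with Zariski dense orbit. To \emph{pass to the progression} $i+q\NN$ means to replace $(\Phi,x)$ by $(\Phi^q,x_i)$. The result is again a dense system. Indeed, one residue class modulo $q$ is dense, $\Phi$ is dominant, and removing finitely many points does not affect density.

By weak Dynamical Mordell--Lang (\cite[Corollary 1.5]{BGT15}, \cite[Theorem 1.7]{BHS}), the times at which an orbit visits a closed subvariety form finitely many arithmetic progressions together with a set of density zero. Hence, in a dense system,
\begin{equation}\label{eq:wdml}
\{n:x_n\in V\}\text{ has density zero for every closed }V\subsetneq X.
\end{equation}

The next lemma handles the sequences that come from curves.

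\begin{lemma}\label{lem:curve}
Let $(X,\Phi,x)$ be a dense system and let $f$ be non-constant and defined along the orbit. If $f$ and $f\circ\Phi^q$ are algebraically dependent over $\Qbar$ for some $q\ge1$, then either $(a_n)$ is quasi-rational or $\liminf h(a_n)/n>0$.
\end{lemma}

\begin{proof}
The algebraic closure of $\Qbar(f)$ in $\Qbar(X)$ is stable under $(\Phi^q)^*$. So there are a smooth projective curve $Y$, a dominant map $\pi\colon X\dra Y$, and non-constant morphisms $\Psi\colon Y\to Y$ and $f_Y\colon Y\to\PP^1$ with $\pi\circ\Phi^q=\Psi\circ\pi$ and $f=f_Y\circ\pi$. The closure $\Gamma\subseteq X\times Y$ of the graph of $\pi$ surjects onto $X$ and is stable under $\Phi^q\times\Psi$. For $0\le i<q$, choose $y_i$ with $(x_i,y_i)\in\Gamma$. Then
\[
a_{i+qn}=f_Y(\Psi^n(y_i))\qquad(n\in\NN).
\]
Since $f$ takes infinitely many values on any dense set, each $y_i$ has infinite orbit. Thus $Y$ has genus at most $1$.

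If $\deg\Psi\ge2$, then heights grow exponentially along infinite orbits. If $\Psi$ is an automorphism of a curve of genus $1$, then an iterate is a translation and heights grow quadratically. Otherwise $\Psi$ is conjugate on $\PP^1$ either to $z\mapsto\beta z$ with $h(\beta)>0$, in which case heights grow linearly, or to $z\mapsto z+1$, in which case $(a_n)$ is quasi-rational.
\end{proof}

\begin{definition}
A \emph{presentation} on a dense system is a tuple $g=(g_1,\dots,g_r)$ of rational functions that are regular at every $x_n$, together with polynomials $B,E_1,\dots,E_r\in\Qbar[y_1,\dots,y_r]$ such that, in $\Qbar(X)$,
\begin{equation}\label{eq:rec}
B(g)\ne0\qquad\text{and}\qquad B(g)\cdot(g_j\circ\Phi)=E_j(g)\quad(1\le j\le r).
\end{equation}
Its \emph{dimension} is the transcendence degree of $\Qbar(g)$ over $\Qbar$.
\end{definition}

Subfields of $\Qbar(X)$ containing $\Qbar$ are finitely generated over $\Qbar$. So if $f$ is regular at every $x_n$, then $(f,f\circ\Phi,\dots,f\circ\Phi^{r-1})$ is a presentation for some $r\ge2$. We call it the presentation \emph{generated by $f$}.

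\subsection{Interpolation}

Given a prime $p\ge5$ and an embedding $\Qbar\subset\CC_p$, we write $|\cdot|$ for the $p$-adic absolute value and for the Gauss norm on the Tate algebra $\CC_p\langle s\rangle$. The usual absolute value is $|\cdot|_\infty$. Liouville's inequality states that
\begin{equation}\label{eq:liouville}
\log|\beta|\ge-[\QQ(\beta):\QQ]\,h(\beta)\qquad(\beta\in\Qbar^{\,*}).
\end{equation}
Let
\[
\cA=\Bigl\{\sum_{k\ge0}\alpha_ks^k\in\ZZ_p[[s]] : |\alpha_k|\le p^{-k/2}\text{ for all }k\Bigr\}.
\]
This is a closed subring of $\CC_p\langle s\rangle$, stable under $s\mapsto i+qs$ for $i,q\in\ZZ_p$. It contains $p^k\binom sk$ for every $k$, because $|k!|\ge p^{-k/4}$.

\begin{definition}
A sequence $(b_n)$ in $\Qbar$ is \emph{nearly analytic} if, for some $p\ge5$ and some embedding, there is an $A\in\cA$ with $|b_n-A(n)|\le p^{-n}$ for all $n\in\NN$. It is \emph{analytic} if moreover $b_n=A(n)$ for all $n$. A presentation is (nearly) analytic if all the sequences $(g_j(x_n))_n$ are, for a common prime and embedding.
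\end{definition}

If $(f(x_n))$ is (nearly) analytic, then so is the presentation generated by $f$. The following lemma is a variant of the results of \cite{BGT10,Poonen}. We include a proof because $X$ may be singular and $\Phi$ may be ramified.

\begin{lemma}\label{lem:interp}
Let $(X,\Phi,x)$ be a dense system. For each statement below, all but finitely many elements of $\NN$ are covered by finitely many progressions such that the statement holds after passing to any one of them.
\begin{enumerate}[\rm(1)]
\item There is a nearly analytic presentation of dimension $\dim X$ with $B(g(x_n))\ne0$ for all $n$.
\item For a given non-constant morphism $f\colon X\to\PP^1$, one of $(a_n)$ and $(1/a_n)$ is nearly analytic.
\item If $\Phi$ is unramified, then for a given non-constant rational function $f$ defined along the orbit, one of $(a_n)$ and $(1/a_n)$ is analytic.
\end{enumerate}
\end{lemma}

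\begin{proof}
Spread $X$, $\Phi$, and $x$ out to an integral scheme $\cX$ of finite type over a ring of $S$-integers in a number field $K$. We may assume that $f$ extends to a morphism in case (2), and that $\Phi$ remains unramified in case (3). Choose a large prime $p$ that splits completely in $K$, and an embedding $\Qbar\subset\CC_p$.

The reduced orbit in the finite set $\cX(\FF_p)$ is eventually periodic. After passing to progressions, we may therefore assume that all $x_n$ reduce to one point $z$, which is fixed by $\Phi$. Let $\cO$ be the local ring of $\cX$ at $z$, and let $(\widehat\cO,\mathfrak m)$ be its completion. Choose $t_1,\dots,t_m\in\mathfrak m$ that vanish at $x$ and form a basis of $\mathfrak m/(\mathfrak m^2+p\widehat\cO)$. Every element of $\widehat\cO$ is a power series in $t=(t_1,\dots,t_m)$ over $\ZZ_p$. Write $t\circ\Phi=\phi(t)$ and put $G(u)=\phi(pu)/p$. Since $\phi(0)\equiv0\pmod p$, we have $G\in\ZZ_p\langle u\rangle^m$, the reduction of $G$ is an affine map, and
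\[
t(x_n)=pG^n(0).
\]

Choose $q\ge1$ with $G^{2q}\equiv G^q\pmod p$, and let $T$ be the operator $\gamma\mapsto\gamma\circ G^q$ on $\ZZ_p\langle u\rangle$. Then $T^2\equiv T\pmod p$. Iterating $e\mapsto3e^2-2e^3$ from $T$ gives, in the limit, an idempotent $e$ that commutes with $T$ and satisfies $e\equiv T\pmod p$. Both $T(1-e)$ and $(T-1)e$ are divisible by $p$. Hence $T^n\equiv T^ne\pmod{p^n}$, and
\[
T^ne=\sum_{k\ge0}\binom nk(T-1)^ke,\qquad (T-1)^ke\equiv0\pmod{p^k}.
\]
For $w\in\cO$ and $0\le i<q$, we have $w(x_{i+qn})=(T^n\gamma)(0)$ with $\gamma(u)=w(pG^i(u))$. So after passing to progressions modulo $q$, the sequence $(w(x_n))$ is nearly analytic for every $w\in\cO$.

For (1), let $g$ generate the coordinate ring of an affine neighborhood of $z$. Each $g_j\circ\Phi$ lies in $\cO$, so \eqref{eq:rec} holds with $B(g)$ a unit of $\cO$. For (2), note that one of $f$ and $1/f$ lies in $\cO$.

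In case (3), $\Phi^*$ is surjective on $\mathfrak m/(\mathfrak m^2+p\widehat\cO)$, so the reduction of $G$ is invertible. Then $T\equiv1\pmod p$ and $e=1$, so the sequences $(w(x_n))$ are analytic. Write $f=w_1/w_2$ with $w_1,w_2\in\cO$. The functions $W_1,W_2\in\cA$ interpolating them are non-zero by density of the orbit, and so have finitely many zeros in $\ZZ_p$. Thus $a_n=W_1(n)/W_2(n)$ for large $n$. Near any $s_0\in\ZZ_p$, one of $(W_1/W_2)^{\pm1}$ is a convergent power series in $s-s_0$ with constant term in $\ZZ_p$. It lies in $\cA$ after the substitution $s\mapsto s_0+p^ks$ with $k$ large. Compactness of $\ZZ_p$ now gives (3).
\end{proof}

We shall use the following form of the $p$-adic Schwarz lemma.

\begin{lemma}\label{lem:schwarz}
Let $F\in\cA$, and let $T\subseteq[1,N]$ have $M\ge1$ elements. If $|F(n)|\le\eta$ for all $n\in T$, then
\[
|F|\le\max\bigl\{p^{-M/2},\ \eta\,(p^2N/M)^M\bigr\}.
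\]
\end{lemma}

\begin{proof}
Let $\Pi=\prod_{n\in T}(s-n)$, and write $F=\Pi F_1+F_0$ with $\deg F_0<M$. Only the terms of $F$ of degree at least $M$ contribute to $F_1$, so $|F_1|\le p^{-M/2}$. Lagrange interpolation gives $|F_0|\le\eta/\min_{n\in T}|\Pi'(n)|$. Finally, for $n\in T$,
\[
\operatorname{ord}_p\Pi'(n)\le\sum_{k\ge1}\min\{M,N/p^k\}\le M\bigl(\log_p(N/M)+2\bigr).\qedhere
\]
\end{proof}

\section{Approximation by rational solutions}\label{sec:approx}

Throughout this section we fix a dense system and a nearly analytic presentation $g$, with interpolating functions $A=(A_1,\dots,A_r)$. Let $Y\subseteq\bA^r$ be the closure of the image of $g$. Let $K$ be a number field of degree $D$ over which $X$, $\Phi$, $x$, $g$, $B$, and the $E_j$ are defined. We scale $B$ and the $E_j$ to have coefficients in $\cO_K$. Implied constants depend only on these data.

\subsection{Solutions of the difference equation}

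Let $\Omega$ be an algebraic closure of the completed fraction field of $\CC_p\langle s\rangle$. The Gauss norm extends uniquely to an absolute value on $\Omega$. Hence $s\mapsto s+1$ extends to an isometric automorphism $\sigma$ of $\Omega$ over $\CC_p$. We call $\theta\in Y(\Omega)$ a \emph{solution} if
\[
B(\theta)\ne0\qquad\text{and}\qquad B(\theta)\,\sigma\theta_j=E_j(\theta)\quad(1\le j\le r).
\]
It is a \emph{rational solution} if moreover $\theta\in\Qbar(s)^r$.

Fix a finite set $\mathcal Q\subset\cO_K[y_1,\dots,y_{2r}]$ consisting of equations for $Y$ in $y_1,\dots,y_r$ and the polynomials $By_{r+j}-E_j$. Then
\begin{equation}\label{eq:Arel}
Q(A,\sigma A)=0\qquad(Q\in\mathcal Q).
\end{equation}
Indeed, the value of the left side at $n\in\NN$ has absolute value at most $p^{-n}$, and every element of $\ZZ_p$ is a limit of integers tending to infinity. So $A$ is a solution as soon as $B(A)\ne0$.

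Fix a dense open set $U\subseteq X$ on which $g\colon U\to Y$ is a flat morphism and $B(g)$ has no zeros. We say that $n$ is \emph{good} if $x_n\in U$, or if $B(g(x_m))\ne0$ for all $m\ge n$.

\begin{lemma}\label{lem:good}
Suppose that $\dim Y\ge2$ and that $n$ is good. Then no rational solution $\theta$ is regular at $n$ with $\theta(n)=g(x_n)$.
\end{lemma}

\begin{proof}
Suppose that $\theta$ is such a solution. It suffices to show that $g(x_m)=\theta(m)$ for all large $m$, since these points are dense in $Y$. If $B(g(x_m))\neq0$ for all $m\ge n$, this follows from \eqref{eq:rec} by induction.

Assume instead that $x_n\in U$. Let $V\subseteq\bA^1$ be the domain of $\theta$, and let $Z$ be an irreducible component of $U\times_YV$ through $(x_n,n)$, with its reduced structure. By flatness $Z$ dominates $V$, so $\Qbar(s)\subseteq\Qbar(Z)$. The functions $g\circ\Phi^i$ are regular at $x_n$, so they restrict to rational functions on $Z$ that satisfy the recurrence \eqref{eq:rec}. On $Z$ we have $g=\theta(s)$, and $B(\theta(s+i))\ne0$ for all $i$. By induction, $g\circ\Phi^i=\theta(s+i)$ in $\Qbar(Z)$. Evaluating at $(x_n,n)$ gives $g(x_{n+i})=\theta(n+i)$ whenever $n+i\in V$.
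\end{proof}

\subsection{Constructing a rational solution}

Given integers $N\ge H\ge1$, put
\begin{equation}\label{eq:param}
\lambda=\lceil\log(6N/H)\rceil,\qquad L=40D^2H,\qquad J=40D^2\lambda,\qquad S=40D^2H\lambda.
\end{equation}
Thus $S=L\lambda=JH$. The next proposition is the technical core of the paper.

\begin{proposition}\label{prop:approx}
Suppose that $B(A)\ne0$. There is a constant $C_1$ with the following property. Let $M\ge C_1H\lambda^{2r+2}$ be an integer. Suppose that for each $j$ there is a set $T_j\subseteq[1,N]$ of cardinality $M$ such that
\[
h(g_j(x_n))\le H\qquad\text{and}\qquad|g_j(x_n)-A_j(n)|\le(p^3N/M)^{-M}\qquad(n\in T_j).
\]
Then there is a rational solution $\theta$ such that, for every $j$,
\begin{equation}\label{eq:close}
|A_j-\theta_j|\le e^{-M/(2J)},
\end{equation}
and $P_j(s,\theta_j)=0$ for a non-zero polynomial $P_j$ of the form
\begin{equation}\label{eq:form}
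\sum_{l<L}\ \sum_{k<J}u_{lk}\binom sl t^k,\qquad u_{lk}\in\ZZ,\quad|u_{lk}|_\infty\le e^{3S}.
\end{equation}
\end{proposition}

\begin{proof}
We take $C_1$ large, so that in particular $N\ge M\ge20DS$. The proof has four steps.

\begin{step}
We first record some estimates. For $l<L$ and $0\le n\le2N$ we have $\binom nl\le(2eN/L)^L\le e^S$. Regard a polynomial of the form \eqref{eq:form} as a polynomial in $t$. Each of its coefficients $c\in\QQ[s]$ is then integer-valued and satisfies
\begin{equation}\label{eq:coeff}
\deg c<L,\qquad|c|\le p^S,\qquad|c(n)|_\infty\le e^{5S}\quad(n=0,\dots,2N).
\end{equation}
A non-zero integer-valued polynomial $\gamma$ of degree at most $N$ takes a non-zero value at one of $0,\dots,N$. Therefore
\begin{equation}\label{eq:lower}
|\gamma|\ge\Bigl(\max_{n=0,\dots,N}|\gamma(n)|_\infty\Bigr)^{-1}.
\end{equation}
\end{step}

\begin{step}
Fix $j$, write $b_n=g_j(x_n)$, and let $\eta=(p^3N/M)^{-M}$. We construct $P_j$ and $\theta_j$.

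Choose $20DS$ elements $n\in T_j$ and consider the conditions $P(n,b_n)=0$. These are linear equations over $K$ in the $LJ=40D^2S$ unknowns $u_{lk}$, and each equation has projective height at most $S+JH=2S$. We use Siegel's lemma in the following form \cite[Theorem 2.9.19]{BG}: if the number $\nu$ of unknowns is $2D$ times the number of equations, and each equation has height at most $h_0$, then there is a non-zero integer solution with entries of size at most $\sqrt\nu\,e^{h_0}$. This gives a non-zero $P$ of the form \eqref{eq:form} satisfying our conditions.

Put $F=P(s,A_j(s))$. Then $p^SF\in\cA$, and $|F(n)-P(n,b_n)|\le\eta$ for $n\in T_j$. Suppose that $P(n,b_n)=0$ for $M'$ elements $n$ of $T_j$. Since $M'\le M\le N$, we have $\eta\le(p^3N/M')^{-M'}$, and Lemma \ref{lem:schwarz} gives
\begin{equation}\label{eq:F}
|F|\le p^{S-M'/2}.
\end{equation}
With $M'=20DS$, this yields $|P(n,b_n)|\le p^{-9DS}$ for every $n\in T_j$. On the other hand, $h(P(n,b_n))\le5S+\log J+JH\le7S$. By \eqref{eq:liouville}, $P(n,b_n)=0$ for every $n\in T_j$. Hence \eqref{eq:F} holds with $M'=M$.

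The leading coefficient $c$ of $P$ in $t$ satisfies $|c|\ge e^{-5S}$ by \eqref{eq:lower}. Taking the product over the roots $\vartheta\in\Omega$ of $P$, with multiplicity, we find
\[
\prod_\vartheta|A_j-\vartheta|=|F|/|c|\le e^{5S}p^{S-M/2}\le e^{-M/2}.
\]
So the product is not empty, and some root $\theta_j$ satisfies \eqref{eq:close}. We set $P_j=P$.
\end{step}

\begin{step}
We show that $\theta=(\theta_1,\dots,\theta_r)$ is a solution. All the $A_j$ and $\theta_j$ have absolute value at most $1$, and $\sigma$ is an isometry. So \eqref{eq:Arel} and \eqref{eq:close} give
\begin{equation}\label{eq:Qsmall}
|B(\theta)-B(A)|\le e^{-M/(2J)}\qquad\text{and}\qquad|Q(\theta,\sigma\theta)|\le e^{-M/(2J)}\quad(Q\in\mathcal Q).
\end{equation}
For large $C_1$, the first inequality shows that $B(\theta)\ne0$.

Suppose that $Q(\theta,\sigma\theta)\ne0$ for some $Q\in\mathcal Q$. Put $P_{r+j}(s,t)=P_j(s+1,t)$, which has $\sigma\theta_j$ as a root. Let $c_1,\dots,c_{2r}$ be the leading coefficients of $P_1,\dots,P_{2r}$, and let $b=(c_1\cdots c_{2r})^{\deg Q}$. Define
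\[
\chi(z)=\prod_{\tau\colon K\to\Qbar}\ \prod_{\vartheta_1,\dots,\vartheta_{2r}}\bigl(z-b\,Q^\tau(\vartheta_1,\dots,\vartheta_{2r})\bigr),
\]
where $\vartheta_i$ runs over the roots of $P_i$ with multiplicity. Then $\deg\chi\le DJ^{2r}$.

The elements $c_i\vartheta_i$ are the roots of the monic polynomial $c_i^{\deg_tP_i-1}P_i(s,t/c_i)$. Each root of $\chi$ is a fixed polynomial, with algebraic integer coefficients, in the $c_i$ and the $c_i\vartheta_i$. By symmetry, the coefficients of $\chi$ are polynomials over $\ZZ$ in the coefficients of the $P_i$. So they are integer-valued polynomials in $s$, and their formation commutes with specializing $s$.

For any absolute value, the roots of the monic polynomial above are bounded by twice the largest coefficient of $P_i$. We apply this, together with \eqref{eq:coeff}, to the Gauss norm, to the order of pole at $s=\infty$, and to the complex values at $s=0,\dots,N$. We obtain the following.
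\begin{enumerate}[\rm(i)]
\item Every root of $\chi$ has absolute value at most $e^{O(S)}$ in $\Omega$.
\item Every coefficient of $\chi$ has degree $O(SJ^{2r})$ in $s$.
\item Every coefficient of $\chi$ has size at most $e^{O(SJ^{2r})}$ at $s=0,\dots,N$.
\end{enumerate}
For large $C_1$, the degrees in (ii) are at most $M$, and so at most $N$. By \eqref{eq:lower}, the lowest non-zero coefficient $\gamma$ of $\chi$ satisfies $|\gamma|\ge e^{-O(SJ^{2r})}$. Up to sign, $\gamma$ is the product of the non-zero roots of $\chi$, one of which is $b\,Q(\theta,\sigma\theta)$. Using (i) and $|b|\le e^{O(S)}$, we conclude that
\[
|Q(\theta,\sigma\theta)|\ge e^{-O(SJ^{2r})}.
\]
Comparison with \eqref{eq:Qsmall} gives $M=O(SJ^{2r+1})=O(H\lambda^{2r+2})$, which is false for large $C_1$. Hence $\theta$ is a solution.
\end{step}

\begin{step}
It remains to show that $\theta$ is rational. The field $\Qbar(s,\theta)$ is a finite extension of $\Qbar(s)$. Since $\theta$ is a solution, $\sigma$ maps this field into itself, and hence onto itself by comparing degrees. So the finite set of branch points of the extension in $\bA^1$ is invariant under $s\mapsto s+1$, and is therefore empty. The affine line is simply connected in characteristic zero, so $\Qbar(s,\theta)=\Qbar(s)$.\qedhere
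\end{step}
\end{proof}

\section{Counting iterates of small height: Proofs of Theorems \ref{thm:etale} and \ref{thm:orbit}}

To reach a contradiction with Lemma \ref{lem:good}, we must find a good index at which the rational solution meets the orbit. In general, we use a large index at which all the $g_j$ have small height. For unramified maps the interpolation is exact, and we can use a fixed index instead.

\subsection{Growth of Zariski dense orbits}

\begin{proposition}\label{prop:count}
Let $g$ be a nearly analytic presentation of dimension at least $2$. For integers $N\ge H\ge1$, the number of good $n\in[1,N]$ with $\max_jh(g_j(x_n))\le H$ is $O(H\lambda^{2r+3})$, where $\lambda$ is as in \eqref{eq:param}.
\end{proposition}

\begin{proof}
Let $M=C_2H\lambda^{2r+2}$ with $C_2$ a large integer, and suppose that there are more than $(\lambda+4)M$ such $n$. Then we can choose a set $T$ of $M$ of them, all greater than $(\lambda+3)M$. For $n\in T$,
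\[
|g_j(x_n)-A_j(n)|\le p^{-n}\le(p^3N/M)^{-M}\le e^{-M}.
\]
The number $B(g(x_n))\in K$ is non-zero and has height $O(H)$. If $B(A)=0$, then it has absolute value at most $e^{-M}$, contrary to \eqref{eq:liouville}. So $B(A)\ne0$, and Proposition \ref{prop:approx} applies with all $T_j=T$.

Let $c_j$ be the leading coefficient of $P_j$ in $t$. Since $M>rL$, there is an $n\in T$ at which no $c_j$ vanishes. The rational function $c_j\theta_j$ is integral over $\Qbar[s]$, so it is a polynomial. Thus $\theta_j$ is regular at $n$, and
\[
|c_j(n)|\,|A_j(n)-\theta_j(n)|\le|c_j|\,|A_j-\theta_j|.
\]
By \eqref{eq:close} and \eqref{eq:coeff}, it follows that $|g_j(x_n)-\theta_j(n)|\le e^{O(S)-M/(2J)}$.

Now $\theta_j(n)$ is a root of the non-zero integer polynomial $P_j(n,t)$, so it has degree less than $J$ and height at most $6S$. Hence $g_j(x_n)-\theta_j(n)$ has degree at most $DJ$ and height at most $8S$. Since $J^2S=O(H\lambda^3)$, inequality \eqref{eq:liouville} forces $g_j(x_n)=\theta_j(n)$ for all $j$ when $C_2$ is large. This contradicts Lemma \ref{lem:good}.
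\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
We may assume that $H$ is an integer, and it suffices to prove the bound on each progression given by Lemma \ref{lem:interp}(1). There we have a nearly analytic presentation of dimension $\dim X\ge2$ for which every index is good. The domain of $g_j$ is covered by finitely many open sets on which $g_j$ is a quotient of forms with non-vanishing denominator. So $h(g_j(x_n))=O(h(x_n)+1)$, and Proposition \ref{prop:count} gives the result.
\end{proof}

\subsection{Unramified maps}

\begin{proof}[Proof of Theorem \ref{thm:etale}]
If $f$ and $f\circ\Phi^q$ are algebraically dependent for some $q\ge1$, then Lemma \ref{lem:curve} gives the bound $O(H)$. So assume that they are independent for all $q$. By Lemma \ref{lem:interp}(3), after passing to progressions and possibly replacing $f$ by $1/f$, we may assume that $(a_n)$ is analytic.

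Let $g$ be the presentation generated by $f$. It is analytic and has dimension at least $2$. Fix once and for all an index $m$ with $x_m\in U$. Since $A(m)=g(x_m)$, we have $B(A)\ne0$.

We may assume that $H\le N$ is an integer. Let $M=\lceil C_3H(\log N)^{2r+2}\rceil$ with $C_3$ large, and suppose that $h(a_n)\le H$ for at least $M+r$ integers $n\in[1,N]$. Since $g_j(x_n)=a_{n+j-1}$ and $\lambda=O(\log N)$, Proposition \ref{prop:approx} applies with the $T_j$ taken to be translates of one set. Let $\theta$ be the resulting rational solution.

Fix $j$ and write $\theta_j=W/V$ with $V,W\in\Qbar[s]$ coprime. Scale them so that a coefficient of $V$ of largest $p$-adic absolute value equals $1$. All Galois conjugates of $\theta_j$ are roots of $P_j$, so the coefficients of $V$ and $W$ lie in a number field of degree at most $J$.

The polynomial $Vt-W$ divides $L!\,P_j\in\ZZ[s,t]$ in $\Qbar[s,t]$, and $L!\,P_j$ has height $O(S\log N)$. By Gelfond's inequality \cite[Theorem 1.6.13]{BG}, the height of a factor exceeds that of $P_j$ by at most $(L+J)\log2$. Since $m$ is fixed, the number
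\[
\beta=V(m)g_j(x_m)-W(m)=(VA_j-W)(m)
\]
has degree at most $DJ$ and height $O(S\log N)$. Moreover,
\[
|\beta|\le|V|\,|A_j-\theta_j|\le e^{-M/(2J)}.
\]
As $J^2S\log N=O(H(\log N)^4)$, inequality \eqref{eq:liouville} gives $\beta=0$ for large $C_3$. By coprimality, $V(m)\ne0$ and $\theta_j(m)=g_j(x_m)$. This holds for every $j$, contradicting Lemma \ref{lem:good}.
\end{proof}

\section{The Linear Height Gap: Proofs of Theorems \ref{thm:linear} and \ref{thm:weak}}

Proposition \ref{prop:count} requires an entire presentation to have small height, whereas Theorem \ref{thm:weak} concerns a single function. We bridge this by studying all the functions of small height at once. The use of $T\cap(T-b)$ below follows the recurrence arguments of \cite{BGT15,BHS}.

\subsection{The field of small functions}

A \emph{thick family} $\cT$ is a sequence of sets $T_k\subseteq[1,N_k]$ with $N_k\to\infty$ and $\liminf\#T_k/N_k>0$. Given a dense system, we say that $w\in\Qbar(X)$ is \emph{small on $\cT$} if, after removing $o(N_k)$ elements from $T_k$, it is regular at $x_n$ for all $n\in T_k$ and
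\[
\max_{n\in T_k}h(w(x_n))=o(N_k).
\]
By \eqref{eq:wdml} and the usual height inequalities for sums, products, and roots of polynomials, the small functions form a field $F_\cT\supseteq\Qbar$ that is algebraically closed in $\Qbar(X)$.

Suppose that finitely many progressions cover all large integers. Then for one of them, say $i+q\NN$, the sets $\{n\ge1:i+qn\in T_k\}$ form a thick family along a subsequence of $k$. We can therefore pass to this progression while keeping every element of $F_\cT$ small.

\begin{lemma}\label{lem:small}
If $f$ is small on some thick family, then there are a thick family $\cT$ and an integer $b\ge1$ such that $f\in F_\cT$ and $(\Phi^b)^*F_\cT\subseteq F_\cT$.
\end{lemma}

\begin{proof}
Among the thick families with $f\in F_\cT$, choose one for which $F_\cT$ has maximal transcendence degree. At least half of the gaps between consecutive elements of $T_k$ are bounded independently of $k$. So for some $b\ge1$, the sets $T_k\cap(T_k-b)$ form a thick family $\cT'$ along a subsequence. The field $F_{\cT'}$ contains both $F_\cT$ and $(\Phi^b)^*F_\cT$. By maximality it is algebraic over $F_\cT$, and hence equal to it.
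\end{proof}

In the projective case, such a field comes from an endomorphism. This is a form of Nakayama's Chow reduction \cite{Nak}.

\begin{lemma}\label{lem:chow}
Let $\Phi$ be a surjective endomorphism of an irreducible projective variety $X$. Let $F\supseteq\Qbar$ be a subfield that is algebraically closed in $\Qbar(X)$ and satisfies $\Phi^*F\subseteq F$. Then $F$ has a normal projective model $Y$ on which the induced map $\Psi$ is a morphism.
\end{lemma}

\begin{proof}
The map $\Phi^*$ is injective, hence bijective, on $N^1(X)_\QQ$. So $\Phi$ contracts no curve and is finite.

The general fibers of the rational map defined by $F$ are integral. Their closures define a generically injective map from a model of $F$ to the Chow variety of $X$ (see \cite[Section I.3]{Kol}). Let $Y$ be the normalization of the closure of the image, which is again a model of $F$. For $y\in Y$, let $X_y\subseteq X$ be the support of the corresponding cycle. Only finitely many $y$ have a given support, since the cycles have fixed degree.

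Since $\Phi$ is finite, $\Phi(X_y)=X_{\Psi(y)}$ for general $y$. Let $\Gamma\subseteq Y\times Y$ be the closure of the graph of $\Psi$, and let $(y,y')\in\Gamma$. Choose a smooth curve $C\to\Gamma$ through $(y,y')$ that meets the locus of general points. The supports of the two induced families of cycles in $C\times X$ are the closures of their generic fibers. So the proper map $\mathrm{id}\times\Phi$ carries the first onto the second, and $\Phi(X_y)=X_{y'}$. Hence the first projection $\Gamma\to Y$ is finite and birational. It is an isomorphism because $Y$ is normal.
\end{proof}

\subsection{Finishing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Since $(a_n)$ is not quasi-rational, $f$ is non-constant and $(X,\Phi,x)$ is a dense system. Suppose that the conclusion fails for some $\delta>0$. Taking $\epsilon=1/k$ for $k\ge1$, and using \eqref{eq:wdml} to discard the poles of $f$, we see that $f$ is small on a thick family. In particular, $\liminf h(a_n)/n=0$. By Lemma \ref{lem:curve},
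\begin{equation}\label{eq:indep}
f\text{ and }f\circ\Phi^q\text{ are algebraically independent for every }q\ge1.
\end{equation}
This property is preserved on passing to a progression. By Lemma \ref{lem:small}, we may therefore assume that $f$ lies in a field $F$ of small functions that is stable under $\Phi^*$ and algebraically closed in $\Qbar(X)$.

Suppose first that (a) or (c) holds. By Lemma \ref{lem:interp}, after passing to a further progression and possibly replacing $f$ by $1/f$, the presentation $g$ generated by $f$ is nearly analytic. It has dimension at least $2$ by \eqref{eq:indep}, and each $g_j$ lies in $F$. By \eqref{eq:wdml}, the indices that are not good have density zero. So there are positive integers $H_k=o(N_k)$ such that a positive proportion of the $n\in[1,N_k]$ are good and satisfy $\max_jh(g_j(x_n))\le H_k$. But Proposition \ref{prop:count} bounds their number by
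\[
O\bigl(H_k(\log(6N_k/H_k))^{2r+3}\bigr)=o(N_k),
\]
a contradiction.

Now suppose that (b) holds. Then $\Phi$ is surjective. Let $Y$ and $\Psi$ be given by Lemma \ref{lem:chow}, and let $\pi\colon X\dra Y$ be the induced map. By \eqref{eq:indep}, $\dim Y\ge2$. Choose $y$ such that $(x,y)$ lies in the closure of the graph of $\pi$. Then $\Psi^n(y)=\pi(x_n)$ whenever $\pi$ is defined at $x_n$, so $y$ has dense orbit. The ratios of projective coordinates on $Y$ lie in $F$. Hence $h(\Psi^n(y))=o(N_k)$ for a positive proportion of the $n\in[1,N_k]$. This contradicts Theorem \ref{thm:orbit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We may assume that the orbit is infinite. The closures of its tails stabilize to a closed set whose irreducible components are permuted cyclically by $\Phi$; see the proof of \cite[Theorem 1.7]{BHS}. So a tail of the orbit splits into finitely many progressions, each of which is a dense system on one component. Each of (a), (b), and (c) is inherited by these systems. If $(a_n)$ is not quasi-rational, then it fails to be quasi-rational on one of them. Applying Theorem \ref{thm:weak} to that system with $\delta=1/2$ completes the proof.
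\end{proof}

\section{Uniform Height Gaps for polynomial maps: Proof of Theorem \ref{thm:uniform}}

For integer sequences, finite differences can replace the auxiliary polynomial, as in P\'olya's theorem on integer-valued entire functions.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Suppose that $\limsup h(a_n)/n<4^{-d-1}\log(3/2)$. The orbit is eventually periodic modulo $2$, with period $\ell\le2^d$. Fix a large $i$ and put
\[
G(u)=\tfrac12\bigl(\Phi^\ell(x_i+2u)-x_i\bigr)\in\ZZ[u]^d.
\]
The reduction of $G$ modulo $2$ is an affine map, represented by a square matrix of size $d+1$ over $\FF_2$. By Cayley--Hamilton, this matrix has at most $2^{d+1}$ distinct powers. So $G^{2q}\equiv G^q\pmod2$ for some $1\le q\le2^{d+1}$.

Let $T$ be composition with $G^q$ on $\ZZ[u]$. Both $T^2-T$ and $T^2+T$ are divisible by $2$, so $T^4-T^2$ is divisible by $4$. Put $b_n=a_{i+2\ell qn}$. Then $b_n=(T^{2n}\gamma)(0)$ with $\gamma(u)=f(x_i+2u)$. Since $2\ell q\le4^{d+1}$, we also have $b_n=O((3/2)^n)$.

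Define a linear form $\Lambda$ on $\ZZ[z]$ by $\Lambda(z^n)=b_n$. For $j\in\{0,1\}$, the integer $\Lambda(z^j(z^2-z)^k)$ is divisible by $4^k$ and has size $O((15/4)^k)$. It therefore vanishes for all $k\ge k_0$, for some $k_0$. These polynomials span the ideal generated by $(z^2-z)^{k_0}$. Hence $\Lambda(z^n(z-1)^{k_0})=0$ for all $n\ge k_0$, which means that $b_n$ is eventually polynomial. As $i$ was any large integer, $a_n$ is eventually polynomial on each residue class modulo $(4^{d+1})!$.
\end{proof}

The constant in Theorem \ref{thm:uniform} must decay exponentially with the dimension.

\begin{example}
Let $d\ge2$. By multilinear interpolation, there is a polynomial map $\Psi$ over $\ZZ$ that permutes $\{0,1\}^{d-1}$ in a single cycle. Put
\[
\Phi(y,z)=\bigl(\Psi(y),\,(1+y_1\cdots y_{d-1})z\bigr),\qquad f(y,z)=z,\qquad x=(0,\dots,0,1).
\]
Then $a_n$ doubles once in every $2^{d-1}$ steps, so $h(a_n)/n\to2^{1-d}\log2$.
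\end{example}

It is natural to expect that Theorem \ref{thm:linear} holds for all rational self-maps. Our last example shows that Lemma \ref{lem:interp} does not.

\begin{example}\label{ex:binom}
For $\Phi(y,z)=\bigl(y+1,\frac{4y+2}{y+1}z\bigr)$, $f(y,z)=z$, and $x=(0,1)$, we have $a_n=\binom{2n}n$. By Kummer's theorem, for every prime $p$ the valuation $\operatorname{ord}_p a_n$ is $O(\log n)$ and is unbounded on every arithmetic progression. Thus $(1/a_n)$ is not nearly analytic on any progression. If $(a_n)$ were, then the interpolating function would vanish identically, and the valuations would grow at least linearly along that progression, which they do not. So rational self-maps with indeterminacy require a further idea.
\end{example}

\end{document}
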